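\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bm}{b_{\rm mds}}
\newcommand{\bl}{b_{\rm lin}}

\begin{document}
\title{Optimal Sub-Packetization of Capacity-Achieving PIR Schemes
without Linearity or Fixed Answer Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $T$-private information retrieval (PIR), a user downloads one of $M$ records from $N$ replicated servers, and no $T$ servers may learn which one. Zhang and Xu showed that linear capacity-achieving schemes with fixed answer lengths have optimal sub-packetization $dn^{M-1}$, where $d=\gcd(N,T)$ and $n=N/d$. For $T=1$, variable answer lengths reduce this to $N-1$. For $T\geq2$, the best known lower bound with variable lengths is $N-T$, and it holds only for a restricted class of schemes.

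We prove that for $T\geq 2$ the number of possible values of a record in any capacity-achieving scheme is $b^{dn^{M-1}}$ for an integer $b\geq 2$. The scheme may be nonlinear and its answer lengths may vary. We further show that such a scheme forces the existence of MDS codes over small alphabets. This gives a necessary and sufficient condition on the field and the sub-packetization of linear schemes. It also determines the least record size over all schemes, exactly in many cases and up to the existence problem for MDS codes in the others. For $T=1$, we show that $N-1$ bits are optimal among all schemes.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) was introduced by Chor et al.~\cite{CGKS}. Each of $N$ servers holds the same $M$ records, and a user wishes to obtain one record while hiding its index from every set of $T$ colluding servers. The \emph{rate} of a scheme is the size of a record divided by the size of the download. Sun and Jafar \cite{SJ1,SJT} proved that the largest possible rate, called the \emph{capacity}, is
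\begin{equation}\label{eq:cap}
\mathcal C_{\rm PIR}=\Big(1+\frac TN+\dots+\frac{T^{M-1}}{N^{M-1}}\Big)^{-1}.
\end{equation}
Their schemes cut each record into $N^M$ symbols. The number of symbols in a record is the \emph{sub-packetization}. Together with the size of a symbol, it decides how short the records can be. This paper studies how small both can be at capacity. Throughout, $M\geq2$, $1\leq T<N$, and
\[
d=\gcd(N,T),\qquad n=N/d,\qquad t=T/d,\qquad \ell=\min\{t,n-t\}^{M-2}.
\]

\subsection{Related work}
For a download of fixed size, the optimal sub-packetization is $N^{M-1}$ when $T=1$ \cite{SJL}. Zhang and Xu \cite{ZX} proved that it is $dn^{M-1}$ for general $T$, among linear schemes with fixed answer lengths. Later constructions attain this value over smaller fields: $q\geq N$ suffices by \cite{XZ}, $q^\ell\geq N$ suffices by Xu, Zhang and Zhang \cite{XZZ}, and binary schemes for some parameters appear in \cite{XW}.

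The bounds of \cite{SJL,ZX} use the fact that the download is a whole number of symbols. This fails when answer lengths depend on the queries and the download is measured in expectation. Tian, Sun and Chen \cite{TSC} used this freedom to achieve capacity for $T=1$ with records of only $N-1$ bits. They proved this optimal among \emph{uniformly decomposable} schemes, a class containing the linear ones. The dependence on $M$ also disappears for MDS coded non-colluding servers \cite{ZTSL,ZYQT}. For $T$ colluding servers, Dornadula, Pant, Kurri and Krishnan \cite{DPKK} recently proved the lower bound $N-T$ for uniformly decomposable schemes and asked whether it is achievable. For $T\geq 2$ this left a gap between $N-T$ and $dn^{M-1}$, even for linear schemes.

\subsection{Our contribution}
We close this gap and remove the structural assumptions. Let $K$ be the number of possible values of a record. For $T\geq2$ we prove the following.
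\begin{itemize}
\item Every capacity-achieving scheme has $K=b^{dn^{M-1}}$ for an integer $b\geq2$ (Theorem~\ref{thm:main}). So a record has at least $dn^{M-1}$ bits, and the question of \cite{DPKK} has a negative answer for all $T\geq2$.
\item A capacity-achieving linear scheme over $\F_q$ with sub-packetization $L$ exists if and only if $L=\mu dn^{M-1}$ for an integer $\mu$ and there is an $\F_q$-linear $[N,T]$ MDS array code with block length $\mu\ell$ (Theorem~\ref{thm:linear}). Thus the MDS array codes used in \cite{XZZ} cannot be avoided.
\item The least possible $b$ over all schemes satisfies $\bm\leq b_*\leq\bl$ (Theorem~\ref{thm:min}). Here $\bm$ is the least $b\geq 2$ for which an $(N,T)$ MDS code over $b^\ell$ letters exists, and $\bl$ is its linear counterpart. If $T=N-1$ or $2^\ell\geq N-1$, the feasible values of $K$ are exactly the $dn^{M-1}$-th powers. If $T\mid N$ and $T\le N-2$, then $b_*>N/2$, however large $M$ is.
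\end{itemize}
For $T=1$ we prove $K\geq2^{N-1}$ for all schemes (Theorem~\ref{thm:T1}), which removes the decomposability hypothesis from \cite{TSC}.

Like \cite{ZX,TSC,MMM,DPKK}, we start from the equality conditions in the proof of \eqref{eq:cap}. The new point is that for $T\geq2$ they determine the exact number of values an answer can take once some records are fixed. These numbers replace the ranks used for linear schemes. Two counting arguments then produce intersections and quotients of the resulting codes without any algebraic structure.

Section~II gives the model and the tools. Section~III bounds the sub-packetization, and Section~IV bounds the alphabet. Section~V gives the schemes and derives the optimal parameters. Section~VI concludes.

\section{Preliminaries}
\subsection{Notations and the PIR model}
Write $[m]=\{1,\dots,m\}$. Superscripts index servers, subscripts index records, and logarithms have base $2$. The records $\cW_1,\dots,\cW_M$ are independent and uniform on a set $\Omega$ of size $K\geq2$. A \emph{database} is an element $w\in\Omega^M$.

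We identify a query with the function on $\Omega^M$ that the server is asked to evaluate. To retrieve record $\theta$, the user draws queries $\cQ_\theta=(\cQ_\theta^{(1)},\dots,\cQ_\theta^{(N)})$ independently of the records, and server $i$ returns $\cA_\theta^{(i)}=\cQ^{(i)}_\theta(\cW_{[M]})$. Only the level sets of a query matter, so we may assume that $\cQ_\theta$ takes finitely many values. A value $f=(f^{(1)},\dots,f^{(N)})$ of $\cQ_\theta$ with positive probability is a \emph{$\theta$-tuple}. A \emph{tuple} is a $\theta$-tuple for some $\theta$. We write $f^\Gamma=(f^{(i)})_{i\in\Gamma}$. A PIR scheme must satisfy two conditions.
\begin{itemize}
\item[(1)] \emph{Correctness:} if $f$ is a $\theta$-tuple and $f(w)=f(w')$, then $w_\theta=w'_\theta$.
\item[(2)] \emph{Privacy:} if $|\Gamma|\leq T$, the distribution of $\cQ^\Gamma_\theta$ does not depend on $\theta$.
\end{itemize}
The download cost is $D=\sum_{i=1}^NH(\cA_\theta^{(i)}\mid\cQ_\theta^{(i)})$, which by privacy does not depend on $\theta$. The scheme is \emph{capacity-achieving} if $(\log K)/D=\mathcal C_{\rm PIR}$. It is \emph{linear} over $\F_q$ with sub-packetization $L$ if $\Omega=\F_q^L$ and all queries are $\F_q$-linear maps. Their ranks may vary.

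\begin{remark}
The cost $D$ is at most the cost $\sum_iH(\cA^{(i)}_\theta)$ of \cite{ZX}, and at most the expected number of downloaded bits used in \cite{TSC,DPKK}. Since the capacity bound holds for $D$, our lower bounds apply under all these conventions. The schemes of Section~V have fixed answer lengths and achieve capacity under all of them.
\end{remark}

\subsection{Capacity of PIR schemes}\label{sec:cap}
We recall the converse of \cite{SJT} in a form suited to its equality case. For $\Lambda\subseteq[M]$ and $0\leq j\leq N$, let
\[
h_\theta(j,\Lambda)=\binom Nj^{-1}\sum_{|\Gamma|=j}H(\cA_\theta^\Gamma\mid\cW_{[M]-\Lambda},\cQ_\theta).
\]
The term indexed by $\Gamma$ depends only on the distribution of $\cQ_\theta^\Gamma$. Hence $h_\theta(j,\Lambda)$ is independent of $\theta$ for $j\leq T$, and $D=Nh_\theta(1,[M])$.

The increment $h_\theta(j+1,\Lambda)-h_\theta(j,\Lambda)$ is the average conditional entropy of one answer given $j$ others, so it is nonincreasing in $j$. This gives Han's inequality
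\begin{equation}\label{eq:han}
h_\theta(j,\Lambda)\geq\tfrac jN\,h_\theta(N,\Lambda).
\end{equation}
Equality for one $j$ with $0<j<N$ forces all increments to be equal. Then $Nh_\theta(1,\Lambda)=h_\theta(N,\Lambda)$, so the $N$ answers are independent given $\cW_{[M]-\Lambda}$ and $\cQ_\theta$.

Take any ordering $\theta_1,\dots,\theta_M$ of $[M]$. Put $\Lambda_s=\{\theta_1,\dots,\theta_s\}$ and $\eta_s=h_{\theta_s}(N,\Lambda_s)$. Correctness gives $\eta_1=\log K$ and the first equality in
\begin{equation}\label{eq:chain}
\eta_s-\log K=h_{\theta_s}(N,\Lambda_{s-1})
\stackrel{(a)}{\geq}h_{\theta_s}(T,\Lambda_{s-1})
=h_{\theta_{s-1}}(T,\Lambda_{s-1})
\stackrel{(b)}{\geq}\tfrac TN\,\eta_{s-1},\qquad 2\leq s\leq M.
\end{equation}
Also $D\geq\eta_M$ by \eqref{eq:han} with $j=1$. Together these give $D\geq(\log K)/\mathcal C_{\rm PIR}$.

\subsection{MDS codes}
Let $X^{(1)},\dots,X^{(N)}$ be nonempty finite sets. A set $C\subseteq\prod_iX^{(i)}$ is an \emph{MDS code} with these \emph{alphabets} if it projects bijectively onto $\prod_{i\in\Gamma}X^{(i)}$ whenever $|\Gamma|=T$. The parameters $N,T$ are always those of the PIR problem. As $T<N$, all alphabets have the same size, called the \emph{order} of $C$. A \emph{subcode} is a subset of $C$ that is an MDS code with alphabets contained in those of $C$.

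An MDS code is \emph{linear of block length $c$} over $\F_q$ if it is a subspace of $(\F_q^c)^N$ with alphabets $\F_q^c$. Such a code exists if $T=N-1$ (the parity check code) or $q^c\geq N-1$ (a possibly extended Reed--Solomon code over $\F_{q^c}$) \cite{MS}.

The next two lemmas are known in substance; see \cite{Bush,CD} and \cite{Matus}, respectively. We prove them in the Appendix.

\begin{lemma}\label{lem:mds}
Let $T\geq2$ and let $C$ be an MDS code of order $a$.
\begin{itemize}
\item[(i)] If the alphabets of two subcodes meet in at least $T$ coordinates, then their intersection is a subcode, and its alphabets are the intersections of their alphabets.
\item[(ii)] A subcode $C'\neq C$ has order at most $a/(N-T+1)$.
\item[(iii)] If $a\geq2$ and $T\leq N-2$, then $a\geq\max\{T,N-T\}+1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:unif}
Let $T\geq2$. Suppose that any $T$ of $N$ finite random variables are independent and determine the others. Then their joint support is an MDS code.
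\end{lemma}

\section{Lower bound on sub-packetization}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $2\leq T<N$ and $M\geq 2$. Every capacity-achieving scheme has
\[
K=b^{\,dn^{M-1}}\quad\text{for an integer } b\geq2.
\]
In particular, if the records are strings of $L$ bits, or if the scheme is linear with sub-packetization $L$, then $dn^{M-1}$ divides $L$.
\end{theorem}

We call $b$ the \emph{base} of the scheme. In this section and the next, a capacity-achieving scheme is fixed.

\subsection{Some identities for capacity-achieving schemes}
For a database $w$ and $\Lambda\subseteq[M]$, let $[w]_\Lambda$ be the set of databases that agree with $w$ outside $\Lambda$. We give it the uniform distribution.

\begin{proposition}\label{prop:eq}
Let $f$ be a $\theta$-tuple.
\begin{itemize}
\item[(P1)] If $\theta\in\Lambda$, then $f^{(1)},\dots,f^{(N)}$ are independent on every $[w]_\Lambda$.
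\item[(P2)] If $|\Gamma|=T$, $w_\theta=w'_\theta$ and $f^\Gamma(w)=f^\Gamma(w')$, then $f(w)=f(w')$.
\item[(P3)] If $|\Gamma|\leq T$ and $\theta'\in[M]$, there is a $\theta'$-tuple $g$ with $g^\Gamma=f^\Gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
At capacity, $D=\eta_M$ and both inequalities in \eqref{eq:chain} are tight, for every ordering of $[M]$. The equality $D=\eta_M$ with $\theta_M=\theta$ gives (P1) for $\Lambda=[M]$. For a proper subset $\Lambda$, choose an ordering with $\Lambda_{s-1}=\Lambda$ and $\theta_{s-1}=\theta$. Then equality in $(b)$ is equality in \eqref{eq:han}, which gives (P1). Equality in $(a)$ with $s=M$ and $\theta_M=\theta$ gives $H(\cA_\theta^{[N]}\mid\cA_\theta^\Gamma,\cW_\theta,\cQ_\theta)=0$ for all $|\Gamma|=T$, which is (P2). Finally, (P3) follows from privacy.
\end{proof}

When using (P3), we say that we \emph{extend} $f^\Gamma$ to a $\theta'$-tuple.

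\subsection{The codes formed by the answers}
Assume $T\geq2$. For a tuple $f$, define
\[
C_\Lambda(w)=f([w]_\Lambda),\qquad X^{(i)}_\Lambda(w)=f^{(i)}([w]_\Lambda).
\]
The set $X^{(i)}_\Lambda(w)$ depends only on the query $f^{(i)}$, so it is unchanged when this query is extended to another tuple. When $\theta$ is given, $w^v$ denotes $w$ with its $\theta$th record replaced by $v\in\Omega$.

\begin{proposition}\label{prop:codes}
Let $f$ be a $\theta$-tuple and $w$ a database.
\begin{itemize}
\item[(a)] If $\theta\notin\Lambda$, then $C_\Lambda(w)$ is an MDS code with alphabets $X_\Lambda^{(i)}(w)$. It is a subcode of $C_{[M]-\{\theta\}}(w)$.
\item[(b)] If $\theta\in\Lambda$, then $C_\Lambda(w)=\prod_{i=1}^NX_\Lambda^{(i)}(w)$, and this set is the disjoint union of the codes $C_{\Lambda-\{\theta\}}(w^v)$, $v\in\Omega$.
\item[(c)] If $\Lambda_1\cup\dots\cup\Lambda_k\neq[M]$, then $\big|\bigcap_{j}X^{(i)}_{\Lambda_j}(w)\big|$ does not depend on $i$.
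\end{itemize}
\end{proposition}
\begin{proof}
(a) The case $\Lambda=\emptyset$ is trivial. Otherwise choose $\theta'\in\Lambda$. Any $T$ components of $f$ extend to a $\theta'$-tuple, so they are independent on $[w]_\Lambda$ by (P1). By (P2) they determine the other components there. Now apply Lemma~\ref{lem:unif}.

(b) The product form follows from (P1), and disjointness follows from correctness.

(c) Choose $\theta'$ outside the union. Since $T\geq2$, any two components $f^{(i)},f^{(i')}$ extend to a $\theta'$-tuple. For that tuple the sets $C_{\Lambda_j}(w)$ are subcodes of one code, and they have a common word. By Lemma~\ref{lem:mds}(i) their intersection is an MDS code, whose $i$th and $i'$th alphabets have equal size.
\end{proof}

\begin{proposition}\label{prop:size}
Define positive reals $\kappa_s$ by $\kappa_0=1$ and $\kappa_s^N=K\kappa_{s-1}^T$. For every tuple, every $i$ and $w$, and every $\Lambda\neq[M]$,
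\[
|X^{(i)}_\Lambda(w)|=\kappa_{|\Lambda|}.
\]
\end{proposition}
\begin{proof}
We use induction on $s=|\Lambda|$, the case $s=0$ being clear. Choose $\theta\in\Lambda$ and extend the $i$th query to a $\theta$-tuple. By Proposition~\ref{prop:codes}(c), the product in Proposition~\ref{prop:codes}(b) has size $|X_\Lambda^{(i)}(w)|^N$. It is a disjoint union of $K$ MDS codes, each of order $\kappa_{s-1}$ by induction. Hence its size is $K\kappa_{s-1}^T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $b$ be the positive real number with $K=b^{dn^{M-1}}$. We have $\kappa_1=K^{1/N}$ and $\kappa_{s+1}/\kappa_s=(\kappa_s/\kappa_{s-1})^{t/n}$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_1=b^{\,n^{M-2}},\qquad \frac{\kappa_{M-1}}{\kappa_{M-2}}=b^{\,t^{M-2}}.
\end{equation}
By Proposition~\ref{prop:size}, $\kappa_0,\dots,\kappa_{M-1}$ are integers. Since $\gcd(n,t)=1$, there are integers $x,y$ with $xn^{M-2}+yt^{M-2}=1$. Thus
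\begin{equation}\label{eq:bezout}
b=\kappa_1^{\,x}\,(\kappa_{M-1}/\kappa_{M-2})^{y}
\end{equation}
is rational. As $b^{dn^{M-1}}=K\geq2$ is an integer, $b$ is an integer and $b\geq2$.

If $K=2^L$, then $b$ is a power of $2$. If the scheme is linear over $\F_q$, then the sets $X_\Lambda^{(i)}(0)$ are subspaces. So $\kappa_0,\dots,\kappa_{M-1}$ are powers of $q$, and so is $b$ by \eqref{eq:bezout}. In both cases $dn^{M-1}$ divides $L$.
\end{proof}

\subsection{The non-colluding case}
Proposition~\ref{prop:codes}(c) uses $T\geq2$ in an essential way. For $T=1$ the optimal record size is much smaller.

\begin{theorem}\label{thm:T1}
For $T=1$ and $M\geq2$, the least $K$ for which a capacity-achieving scheme exists is $2^{N-1}$.
\end{theorem}
\begin{proof}
The scheme of \cite{TSC} has $K=2^{N-1}$. Conversely, at capacity we have $h_\theta(N,[M]-\{\theta\})=D-\log K>0$. So there are a $\theta$-tuple $f$ and databases $w,w'$ with $w_\theta=w'_\theta$ and $f(w)\neq f(w')$. By (P2), $f(w)$ and $f(w')$ differ in every coordinate. By (P1) with $\Lambda=[M]$, $f$ attains all $2^N$ words in $\prod_i\{f^{(i)}(w),f^{(i)}(w')\}$. Two such words that decode to the same record differ in every coordinate, again by (P2). Hence at most two words decode to each record, and $K\geq2^{N-1}$.
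\end{proof}

\section{Lower bound on the alphabet size}
We now ask which bases can occur. Put $r=N-T$.

\begin{theorem}\label{thm:codes}
Let $T\geq2$ and suppose there is a capacity-achieving scheme with base $b$.
\begin{itemize}
\item[(1)] There is an MDS code of order $b^{(n-t)^{M-2}}$.
\item[(2)] If $b^{t^{M-2}}<r(r+1)^{r-1}$, there is an MDS code of order $b^{t^{M-2}}$.
\item[(3)] If the scheme is linear over $\F_q$ with $L=\mu dn^{M-1}$, there are linear MDS codes over $\F_q$ of block lengths $\mu(n-t)^{M-2}$ and $\mu t^{M-2}$.
\end{itemize}
\end{theorem}

The first code is an intersection of the subcodes in Proposition~\ref{prop:codes}, and the second is a quotient. We treat them in turn.

\subsection{The intersection code}
For nonempty $\Lambda\neq[M]$, let $I^{(i)}_\Lambda(w)=\bigcap_{m\in\Lambda}X^{(i)}_{\{m\}}(w)$. If $f$ is a $\theta$-tuple and $\theta\notin\Lambda$, these are the alphabets of the MDS code $\bigcap_{m\in\Lambda}C_{\{m\}}(w)$, by Lemma~\ref{lem:mds}(i).

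\begin{proposition}\label{prop:int}
Let $\iota_s=\kappa_1^{(1-t/n)^{s-1}}$. For every tuple, every $i$ and $w$, and every nonempty $\Lambda\neq[M]$, we have $|I_\Lambda^{(i)}(w)|=\iota_{|\Lambda|}$.
\end{proposition}
\begin{proof}
The case $|\Lambda|=1$ is Proposition~\ref{prop:size}. Assume the statement for sets of size $s$, and consider $\Lambda\cup\{\theta\}\neq[M]$ with $|\Lambda|=s$ and $\theta\notin\Lambda$. By (P3) we may work with a $\theta$-tuple. Put
\[
Y^{(i)}=\bigcap_{m\in\Lambda}X^{(i)}_{\{m,\theta\}}(w),\qquad
P^{(i)}=X^{(i)}_{\{\theta\}}(w)\subseteq Y^{(i)},\qquad
E_v=\bigcap_{m\in\Lambda}C_{\{m\}}(w^v).
\]
By induction, each $E_v$ is an MDS code of order $\iota_s$. By Proposition~\ref{prop:codes}(c), the numbers
\[
y=|Y^{(i)}|,\qquad j_v=|I^{(i)}_{\Lambda\cup\{\theta\}}(w^v)|=|I^{(i)}_\Lambda(w^v)\cap P^{(i)}|
\]
do not depend on $i$. A word of answers determines $v$, so Proposition~\ref{prop:codes}(b) gives
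\[
\prod_{i=1}^NY^{(i)}=\bigcap_{m\in\Lambda}C_{\{m,\theta\}}(w)=\bigsqcup_{v\in\Omega}E_v .
\]
For $e=0,1,2$, count the words of this set whose $i$th coordinate lies in $P^{(i)}$ for all $i\leq e$. Since $e\leq T$, we obtain
\[
\kappa_1^{\,e}\,y^{N-e}=\sum_{v\in\Omega}j_v^{\,e}\,\iota_s^{T-e}.
\]
The case $e=0$ gives $y^N=K\iota_s^T$, that is, $y=\kappa_1\iota_s^{t/n}$. The other two cases then read
\[
\frac1K\sum_vj_v=\frac{\kappa_1\iota_s}{y},\qquad
\frac1K\sum_vj_v^2=\Big(\frac{\kappa_1\iota_s}{y}\Big)^2 .
\]
So $j_v$ has variance zero, and $j_v=\iota_s^{1-t/n}=\iota_{s+1}$ for every $v$. Take $v=w_\theta$.
\end{proof}

\subsection{The quotient code}
To form a quotient, we need the alphabets of a family of subcodes to be pairwise equal or disjoint. For linear schemes they are cosets, so this is automatic. We show that in general it can fail only if the quotient is large.

\begin{proposition}\label{prop:quot}
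Let $M\geq3$ and $a=\kappa_{M-1}/\kappa_{M-2}$. If $a<r(r+1)^{r-1}$, then there is an MDS code of order $a$.
\end{proposition}
\begin{proof}
Fix a value of the third record. In this proof, all databases have this third record. For a tuple $f$, let $Z_f^{(i)}$ be the set of values of $f^{(i)}$ on these databases, and let $U_f^{(i)}(u)$ be the set of its values on those with $w_1=u$. Write $\kappa=\kappa_{M-2}$. Then $|U_f^{(i)}(u)|=\kappa$ and $|Z_f^{(i)}|=a\kappa$. If $f$ is a $3$-tuple, the $Z_f^{(i)}$ are the alphabets of an MDS code $C$, and the $U_f^{(i)}(u)$ are the alphabets of a subcode $C(u)$.

\emph{Step 1: If $f$ is any tuple and $U_f^{(i)}(u)\cap U_f^{(i)}(u')\neq\emptyset$ for all $i$, then these $N$ intersections have a common size $p\kappa$, with $p=1$ or $p\leq1/(r+1)$.}

Extend any $T$ components of $f$ to a $3$-tuple. By Lemma~\ref{lem:mds}(i), $C(u)\cap C(u')$ is a subcode of $C(u)$. So the corresponding $T$ intersections have equal size, and Lemma~\ref{lem:mds}(ii) gives the alternative for $p$. Any two indices lie in a common $T$-set, so $p$ is the same for all indices.

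\emph{Step 2: A bipartite graph.}

Fix a tuple $f$, a set $\Gamma$ of size $T$, and $x\in\prod_{i\in\Gamma}Z_f^{(i)}$. Take two copies of $\Omega$. Join $u$ on the left to $v$ on the right if some database has $w_1=u$, $w_2=v$ and $f^\Gamma(w)=x$. Denote the neighborhoods by $B(u)$ and $B'(v)$.

Extend $f^\Gamma$ to a $2$-tuple $g$. By Proposition~\ref{prop:codes}(b), for each $y\in\prod_{k\notin\Gamma}Z_g^{(k)}$ the word $(x,y)$ is a value of $g$. Let $\delta(y)$ be the value of $w_2$ that it determines. The map $\delta$ is injective by (P2). Proposition~\ref{prop:codes}(b) with $\Lambda=[M]-\{1,3\}$ shows that
\begin{equation}\label{eq:box}
B(u)=\delta\Big(\prod_{k\notin\Gamma}U_g^{(k)}(u)\Big)\quad\text{whenever }B(u)\neq\emptyset .
\end{equation}
If $u,u'$ have a common neighbor, Step 1 applies to $g$, and $|B(u)\cap B(u')|=(p\kappa)^r$. Hence every non-isolated left vertex has degree $\kappa^r$, and two left vertices with different neighborhoods share at most $\kappa^r/(r+1)^r$ neighbors. Exchanging the roles of the first two records gives the same statements for the right vertices.

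\emph{Step 3: If $u,u'$ have a common neighbor, then $U_f^{(i)}(u)=U_f^{(i)}(u')$ for all $i\in\Gamma$.}

Suppose not. Then $p\leq1/(r+1)$ in Step 1 for $g$. Let $v=\delta(y)$ be a common neighbor, and fix $k\notin\Gamma$. For $z\in Z_g^{(k)}$, let $v_z$ be the image under $\delta$ of $y$ with its $k$th coordinate replaced by $z$. By \eqref{eq:box} and the injectivity of $\delta$, a vertex $u''\in B'(v)$ is adjacent to $v_z$ exactly when $z\in U_g^{(k)}(u'')$. Therefore
\[
\sum_{z\in Z_g^{(k)}}|B'(v)\cap B'(v_z)|=\kappa^r\cdot\kappa .
\]
If $B'(v_z)=B'(v)$, then $z\in U_g^{(k)}(u)\cap U_g^{(k)}(u')$. So there are at most $\kappa/(r+1)$ such terms. Every other term is at most $\kappa^r/(r+1)^r$ by Step 2. Dividing by $\kappa^r$ gives
\[
\kappa\leq\frac{\kappa}{r+1}+\frac{a\kappa}{(r+1)^r}.
\]
Thus $a\geq r(r+1)^{r-1}$, contrary to the hypothesis.

\emph{Step 4: Fix all records except the first, and let $\xi_f^{(i)}(u)$ be the value of $f^{(i)}$ when $w_1=u$. Then $U_f^{(i)}(u)$ is a function of $\xi_f^{(i)}(u)$.}

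By (P3) we may assume that $f$ is a $1$-tuple. Then $u\mapsto(\xi_f^{(k)}(u))_{k\in[N]}$ is a bijection from $\Omega$ onto a product set, by correctness and Proposition~\ref{prop:codes}(b). So two values with the same $\xi_f^{(i)}$ can be joined by moves, each of which changes a single coordinate $k\neq i$. For such a move, choose a $T$-set $\Gamma$ with $i\in\Gamma$ and $k\notin\Gamma$. The move preserves $x=(\xi_f^{(j)})_{j\in\Gamma}$, and its two ends are adjacent to the fixed value of $w_2$ in the graph of Step 2. By Step 3, the move preserves $U_f^{(i)}$.

\emph{Step 5: The quotient.}

Let $f$ be a $3$-tuple and $|\Gamma|=T$. By Proposition~\ref{prop:codes}(a) with $\Lambda=\{1\}$, the values $\xi^{(i)}_f$, $i\in\Gamma$, can be prescribed independently. So by Step 4,
\begin{equation}\label{eq:free}
\text{for any }(u_i)_{i\in\Gamma}\text{ there is }u\text{ with }U_f^{(i)}(u)=U_f^{(i)}(u_i)\text{ for all }i\in\Gamma .
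\end{equation}
Suppose $U_f^{(i)}(u)$ meets $U_f^{(i)}(u')$, and choose $\Gamma\ni i$. By \eqref{eq:free}, some $C(u'')$ has the same alphabet as $C(u')$ at $i$, and the same alphabets as $C(u)$ on $\Gamma-\{i\}$. By Lemma~\ref{lem:mds}(i), $C(u)\cap C(u'')$ is a subcode. Its order is $\kappa$, because $\Gamma-\{i\}$ is nonempty. Hence $U_f^{(i)}(u)=U_f^{(i)}(u')$.

The sets $U^{(i)}_f(u)$ therefore partition $Z_f^{(i)}$ into $a$ classes. Consider the words $(U_f^{(1)}(u),\dots,U_f^{(N)}(u))$, $u\in\Omega$, whose letters are these classes. Their projection to any $T$ coordinates is surjective by \eqref{eq:free}. It is injective because a subcode of $C$ is determined by any $T$ of its alphabets. So they form an MDS code of order $a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:codes}}
\begin{proof}
For a $\theta$-tuple, the code $\bigcap_{m\neq\theta}C_{\{m\}}(w)$ has order $\iota_{M-1}=b^{(n-t)^{M-2}}$, by Proposition~\ref{prop:int} and \eqref{eq:kappa}. This proves (1). Part (2) is contained in (1) if $M=2$. Otherwise it follows from Proposition~\ref{prop:quot} and \eqref{eq:kappa}.

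For (3), we have $b=q^\mu$. Take a $1$-tuple and $w=0$, so that all the codes and alphabets are subspaces. The code in (1) is then linear of block length $\mu(n-t)^{M-2}$. Next let $\Lambda=[M]-\{1\}$ and $\Lambda'=[M]-\{1,2\}$. For $|\Gamma|=T$, projection induces an isomorphism
\[
C_\Lambda(0)/C_{\Lambda'}(0)\longrightarrow\prod_{i\in\Gamma}X_\Lambda^{(i)}(0)/X_{\Lambda'}^{(i)}(0).
\]
So the image of $C_\Lambda(0)$ in the product of all $N$ quotient spaces is a linear MDS code. Its block length is $\mu t^{M-2}$ by \eqref{eq:kappa}.
\end{proof}

\section{PIR schemes with optimal parameters}
The construction below is that of Zhang and Xu \cite{ZX}, with array codes as in \cite{XZZ}. Our only change is to allow an abelian group as the alphabet and an arbitrary, possibly nonlinear, MDS code in the first layer. Throughout this section, $T\geq2$.

\subsection{An example}
\begin{example}
Let $N=4$, $T=2$, $M=3$, so that $dn^{M-1}=8$ and $\ell=1$. Take $\Omega=\F_3^8$ and suppose the user wants the first record. After a secret invertible linear map, this record becomes $(x_1,\dots,x_8)$. Four secret linearly independent combinations of the second record are encoded into two words $(y_1,\dots,y_4)$ and $(y_5,\dots,y_8)$ of a ternary $[4,2]$ MDS code. The third record gives $z_1,\dots,z_8$ in the same way. The answers are as follows.
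\[
\begin{array}{c|c|c|c}
\text{Server 1}&\text{Server 2}&\text{Server 3}&\text{Server 4}\\\hline
x_1,\ y_1,\ z_1&x_2,\ y_2,\ z_2&x_3+y_3,\ x_7+z_3&x_4+y_4,\ x_8+z_4\\
x_5+y_5+z_5&x_6+y_6+z_6&y_7+z_7&y_8+z_8
\end{array}
\]
The rate is $8/14=\mathcal C_{\rm PIR}$. There is no $(4,2)$ MDS code of order $2$, so by Theorems~\ref{thm:main} and~\ref{thm:codes} no capacity-achieving scheme of any kind has $K<3^8$.
\end{example}

\subsection{Parameters of the general scheme}
Let $G$ be a finite abelian group, $\mu\geq1$, $L=\mu dn^{M-1}$ and $\Omega=G^L$. For $1\leq k<M$, put $c_k=\mu t^{M-1-k}(n-t)^{k-1}$. Then
\begin{equation}\label{eq:c}
(N-T)c_k=Tc_{k+1}\quad(k<M-1),\qquad\sum_{k=1}^{M-1}\binom{M-2}{k-1}c_k=\frac LN .
\end{equation}
We need nonnegative integers $\alpha_k^{(i)}$, for $k\in[M]$ and $i\in[N]$, with
\begin{equation}\label{eq:alpha}
\alpha^{(i)}_k+\alpha^{(i)}_{k+1}=c_k,\qquad\sum_{i=1}^N\alpha_k^{(i)}=Tc_k\qquad(1\leq k<M).
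\end{equation}
If $N\geq2T$, set $\alpha_1^{(i)}=c_1$ for $i\leq T$ and $\alpha_1^{(i)}=0$ otherwise, and solve the first equation upwards in $k$. If $N<2T$, set $\alpha_M^{(i)}=0$ for $i\leq T$ and $\alpha_M^{(i)}=c_{M-1}$ otherwise, and solve downwards. In each case $c_k$ is nondecreasing in the direction of solving, so the values stay nonnegative. The second equation follows inductively from \eqref{eq:c}.

The scheme uses MDS codes $C_1,\dots,C_{M-1}$, where $C_k$ has alphabets $G^{c_k}$. We require two conditions.
\begin{itemize}
\item[(s1)] A word of $C_k$ is determined by the first $\alpha_k^{(i)}$ symbols of its $i$th block, $i\in[N]$.
\item[(s2)] $C_k$ is closed under addition for $k\geq2$.
\end{itemize}

If $N\geq2T$ or $M=2$, every MDS code $C_1$ satisfies (s1), because the selected symbols are the first $T$ blocks.

Every linear MDS code satisfies (s1) after permuting the symbols within blocks. This is proved in \cite{XZZ}. It also follows from Rado's theorem \cite{Rado}: finitely many finite sets of vectors have linearly independent representatives if any $j$ of the sets span a space of dimension at least $j$. Take $\alpha_k^{(i)}$ copies of the set of coordinate functionals of block $i$. The blocks in a set $\Delta$ span dimension $c_k\min\{|\Delta|,T\}$, which is at least $\sum_{i\in\Delta}\alpha_k^{(i)}$ by \eqref{eq:alpha}.

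\subsection{Formal description of the general scheme}
For each record $m$, each $\Lambda\ni m$ and each server $i$, we define a vector $u^{(i)}_{m,\Lambda}\in G^{\alpha^{(i)}_{|\Lambda|}}$. Pair each $\Lambda$ not containing a fixed index $m'\neq m$ with $\Lambda\cup\{m'\}$. Then \eqref{eq:c} and \eqref{eq:alpha} show that, for fixed $m$ and $i$, these vectors have $L/N$ symbols in total.

\emph{Part 1: Mixing and expanding.} The user chooses independent uniform permutations $\pi_1,\dots,\pi_M$ of $G^L$. For the desired record, $\pi_\theta(\cW_\theta)$ is cut into the vectors $u^{(i)}_{\theta,\Lambda}$. For $m\neq\theta$, the first $TL/N$ symbols of $\pi_m(\cW_m)$ are cut into pieces, one of length $Tc_{|\Lambda|}$ for each $\Lambda$ with $m\in\Lambda\subseteq[M]-\{\theta\}$. Each piece is encoded by a fixed bijection onto $C_{|\Lambda|}$. The $i$th block of the resulting word is written as $(u^{(i)}_{m,\Lambda},u^{(i)}_{m,\Lambda\cup\{\theta\}})$.

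\emph{Part 2: Combining.} Server $i$ returns $\sum_{m\in\Lambda}u^{(i)}_{m,\Lambda}$ for every nonempty $\Lambda\subseteq[M]$.

If $G=\F_q$ and the codes are linear, we use linear encodings and choose each $\pi_m$ uniformly from the invertible linear maps. The scheme is then linear.

\subsection{Properties of the scheme}
\begin{proposition}\label{prop:scheme}
Under (s1) and (s2), the scheme is correct, private and capacity-achieving.
\end{proposition}
\begin{proof}
Let $\Lambda\subseteq[M]-\{\theta\}$ be nonempty. The words attached to $\Lambda$, one for each $m\in\Lambda$, sum to a word of $C_{|\Lambda|}$. This is trivial if $|\Lambda|=1$ and follows from (s2) otherwise. By (s1), the answers indexed by $\Lambda$ determine this word. Subtracting its remaining symbols from the answers indexed by $\Lambda\cup\{\theta\}$ gives all $u^{(i)}_{\theta,\Lambda\cup\{\theta\}}$. The vectors $u^{(i)}_{\theta,\{\theta\}}$ are received directly. So the user obtains $\pi_\theta(\cW_\theta)$.

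Let $|\Gamma|=T$. For each $m$, the vectors $u_{m,\Lambda}^{(i)}$ with $i\in\Gamma$ form $\rho(\pi_m(\cW_m))$, where $\rho:G^L\to G^{TL/N}$ is a fixed map depending on $m,\theta,\Gamma$. All fibers of $\rho$ have equal size. This is clear for $m=\theta$, and follows from the MDS property for $m\neq\theta$. Hence $\rho\circ\pi_m$ is uniform among all maps with equal fibers, or among all surjective linear maps in the linear case. These $M$ maps are independent. The queries to $\Gamma$ are formed from them by a rule that does not involve $\theta$. This proves privacy.

The answers indexed by sets containing $\theta$ have $L$ symbols in total. By \eqref{eq:alpha}, the number of downloaded symbols is therefore
\[
L+T\sum_{k=1}^{M-1}\binom{M-1}{k}c_k=L+\mu T\,\frac{n^{M-1}-t^{M-1}}{n-t}=\frac{L}{\mathcal C_{\rm PIR}} .\qedhere
\]
\end{proof}

We can now characterize the parameters of linear schemes.

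\begin{theorem}\label{thm:linear}
Let $2\leq T<N$ and $M\geq2$. A capacity-achieving linear scheme over $\F_q$ with sub-packetization $L$ exists if and only if $L=\mu dn^{M-1}$ for a positive integer $\mu$ and there is a linear MDS code over $\F_q$ of block length $\mu\ell$. This holds whether or not answer lengths may vary.
\end{theorem}
\begin{proof}
Necessity follows from Theorems~\ref{thm:main} and~\ref{thm:codes}(3). For sufficiency we need a linear MDS code of each block length $c_k$, and we have $c_k\geq\mu\ell$. If $T=N-1$, use parity check codes. Otherwise $q^{\mu\ell}>N/2$ by Lemma~\ref{lem:mds}(iii). Use the given code when $c_k=\mu\ell$. When $c_k>\mu\ell$ we have $q^{c_k}>N$, so a Reed--Solomon code exists. Now apply Proposition~\ref{prop:scheme}.
\end{proof}

We turn to arbitrary schemes. Let $\bm$ be the least integer $b\geq2$ for which an MDS code of order $b^\ell$ exists. Let $\bl$ be the least prime power $q$ for which a linear MDS code over $\F_q$ of block length $\ell$ exists.

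\begin{theorem}\label{thm:min}
Let $2\leq T<N$ and $M\geq2$. The least $K$ for which a capacity-achieving scheme exists is $b_*^{\,dn^{M-1}}$, where $b_*$ is an integer with
\[
\bm\leq b_*\leq\bl .
\]
Moreover, $b_*=\bm$ in each of the following cases:
\begin{itemize}
\item[(1)] $M=2$;
\item[(2)] $N>2T$ and $\bm$ is a prime power;
\item[(3)] $N>2T$ and $2^{n-t}\geq N-1$.
\end{itemize}
\end{theorem}
\begin{proof}
The form of $K$ is given by Theorem~\ref{thm:main}, and the upper bound by Theorem~\ref{thm:linear}. For the lower bound, let $b$ be the base of a scheme. If $N\leq2T$, then $\ell=(n-t)^{M-2}$, and $b\geq\bm$ by Theorem~\ref{thm:codes}(1).

Suppose $N>2T$. Then $\ell=t^{M-2}$, $r\geq3$ and $N<2r$. If $b^\ell<r(r+1)^{r-1}$, apply Theorem~\ref{thm:codes}(2). Otherwise let $q$ be the largest power of $2$ not exceeding $b$. Then $q^2\geq2q>b$, so
\[
q^{2\ell}>b^\ell\geq r(r+1)^2\geq4r^2>N^2 .
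\]
A Reed--Solomon code of order $q^\ell$ thus exists, and $\bm\leq q\leq b$.

In the three listed cases we apply Proposition~\ref{prop:scheme} with $\mu=1$ and $|G|=\bm$. In each of them $c_1=\ell$, and any MDS code of order $\bm^\ell$ can serve as $C_1$. In case (1) no other code is needed. In case (2), take $G$ to be a field. For $k\geq2$ we have $c_k>\ell$, so $\bm^{c_k}\geq2\bm^\ell>N$ by Lemma~\ref{lem:mds}(iii), and $C_k$ can be a Reed--Solomon code. In case (3), take $G=\prod_p\F_p$, where $p$ runs over the prime factors of $\bm$ with multiplicity. For $k\geq2$ we have $p^{c_k}\geq2^{n-t}\geq N-1$. So $C_k$ can be a product of linear MDS codes over the fields $\F_p$, each arranged to satisfy (s1).
\end{proof}

\begin{corollary}\label{cor}
Let $2\leq T<N$ and $M\geq2$.
\begin{itemize}
\item[(1)] If $T=N-1$ or $2^\ell\geq N-1$, a capacity-achieving scheme exists if and only if $K$ is a $dn^{M-1}$-th power. The least record size is then exactly $dn^{M-1}$ bits. This includes all cases with $\min\{t,n-t\}\geq2$ and $M\geq2+\log\log N$.
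\item[(2)] If $T\leq N-2$, then $b_*^\ell\geq\max\{T,N-T\}+1$. If in addition $T$ or $N-T$ divides $N$, the least record size is $dn^{M-1}(\log N+\varepsilon)$ bits with $|\varepsilon|<1$.
\item[(3)] If $T=2$ and $N\geq8$ is even, then for every $M$, $b_*$ is the least order $b\geq2$ for which $N-2$ mutually orthogonal Latin squares exist. In particular, $b_*=N-1$ if and only if there is a projective plane of order $N-1$.
\end{itemize}
\end{corollary}
\begin{proof}
(1) Linear MDS codes of all block lengths $c_k\geq\ell$ exist over every prime field. Taking products as in the last proof gives a scheme for every base $b\geq2$. The converse is Theorem~\ref{thm:main}.

(2) The first claim follows from Theorem~\ref{thm:min} and Lemma~\ref{lem:mds}(iii). Under the divisibility condition $\ell=1$, so $b_*>N/2$. Also $b_*\leq\bl<2N$, since there is a power of $2$ in $[N-1,2N)$.

(3) Here $\ell=1$ and $2^{n-t}=2^{N/2-1}\geq N-1$, so $b_*=\bm$. An MDS code with $T=2$ is equivalent to $N-2$ mutually orthogonal Latin squares of the same order. That order is at least $N-1$, and such squares of order $N-1$ are equivalent to a projective plane of order $N-1$ \cite{CD}.
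\end{proof}

\section{Conclusions}
Once two servers may collude, neither nonlinear answers nor variable answer lengths reduce the sub-packetization of capacity-achieving PIR below $dn^{M-1}$. For linear schemes, the feasible fields and sub-packetizations are characterized by the existence of a single MDS array code.

For arbitrary schemes, we have not proved $b_*=\bm$ in all cases. The bounds in Theorem~\ref{thm:min} differ only if a general MDS code achieves a smaller base than every linear one. Corollary~\ref{cor}(3) shows that a numerical formula for $b_*$ would decide the existence of projective planes of odd order. We also do not know whether the size hypothesis in Theorem~\ref{thm:codes}(2) can be dropped, although this does not affect the lower bound on $b_*$.

\appendices
\section{Proofs of Lemmas \ref{lem:mds} and \ref{lem:unif}}
\begin{proof}[Proof of Lemma \ref{lem:mds}]
We use the following observation. If $T$ coordinates of a word of $C$ lie in the alphabets of a subcode, then the word belongs to the subcode. Indeed, the subcode has a word with those $T$ coordinates, and $C$ has only one.

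(i) Choose common letters in $T$ coordinates. The word of $C$ with these letters lies in both subcodes, so the alphabets meet in every coordinate. The same argument shows that any choice of common letters in any $T$ coordinates occurs in exactly one word of the intersection.

(ii) Let $C'$ have alphabets $Y^{(i)}$ and order $a'<a$. Fix letters in $Y^{(1)},\dots,Y^{(T-2)}$, and a letter outside $Y^{(T-1)}$ in coordinate $T-1$. There are $a$ words of $C$ starting with these letters, and none is in $C'$. For each $j\geq T$, exactly $a'$ of them have their $j$th coordinate in $Y^{(j)}$. By the observation, no word is counted for two values of $j$. Hence $a\geq(N-T+1)a'$.

(iii) A single word is a subcode of order $1$, so (ii) gives $a\geq N-T+1$. Keeping only $T+2$ coordinates gives $a^T$ words at mutual distance at least $3$. The sphere-packing bound yields $1+(T+2)(a-1)\leq a^2$, that is, $a\geq T+1$.
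\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
Let $X^{(i)}$ be the support of the $i$th variable, and let $|\Gamma|=T$. By independence, the joint support projects onto $\prod_{i\in\Gamma}X^{(i)}$. The projection is injective because the variables in $\Gamma$ determine the others.
\end{proof}

\end{document}
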